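\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\st}{\operatorname{s}}
\newcommand{\sst}{\operatorname{ss}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bfd}{{\bf d}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

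\begin{document}

\begin{abstract}
We give a short proof of the theorem of Brion and Joshua that weak and
strong purity pass between the total space and the base of a torsor under
a linear algebraic group over a finite field. Both directions come from one
edge map in one spectral sequence. The argument works degree by degree and
for every constructible sheaf. We also prove their results on GIT quotients
and on the $l$-adic cohomology of quiver moduli.
\end{abstract}

\title[Purity, torsors and quiver moduli]
{Purity for torsors and the cohomology of quiver moduli: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

Let $X$ be a separated scheme of finite type over $\bF_q$, let $\bar X$ be
its base change to $\bar{\bF}_q$, and let $F$ be the Frobenius.
Grothendieck's formula
\begin{equation}\label{eqn:trace}
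|X(\bF_{q^n})| = \sum_{i \ge 0} (-1)^i \Tr\big(F^n, H^i_c(\bar X,\bQ_l)\big)
\end{equation}
turns restrictions on the eigenvalues of $F$ into restrictions on point
counts. A cohomology group is called {\it strongly pure} if these
eigenvalues lie in $\{1,q,q^2,\ldots\}$, and {\it weakly pure} if they do so
up to roots of unity. The two conditions lead to polynomial and to periodic
polynomial counting functions, respectively.

\medskip

Brion and Peyre showed that, for a torsor under a connected linear group,
the total space is weakly pure exactly when the base is
\cite[Proposition 3.4]{BP10}. They work with constant coefficients and
compact supports. The main result of Brion and Joshua,
\cite[Theorem 0.1]{BJ12}, treats ordinary cohomology with coefficients in
local systems, and both notions of purity. Our purpose is to give a simpler
proof of it.

\begin{theorem} (See Theorem~\ref{thm:main1}.)\label{thm:intro}
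Let $G$ be a linear algebraic group and $\pi : X \to Y$ a $G$-torsor over
$\bF_q$. Let $\cC_X$ and $\cC_Y$ be classes of $G$-equivariant $l$-adic local
systems on $X$ and $Y$, the action on $Y$ being trivial.

\medskip

{\rm (i)} If $\cC_X \supseteq \pi^*(\cC_Y)$, then weak purity of $X$ with
respect to $\cC_X$ implies weak purity of $Y$ with respect to $\cC_Y$.

\medskip

{\rm (ii)} If $G$ is connected and $\cC_X = \pi^*(\cC_Y)$, then the converse
holds.

\medskip

For split $G$, both assertions also hold for strong purity.
\end{theorem}

The proofs in \cite{BP10} and \cite{BJ12}, the only ones we know in the
literature, factor $\pi$ through quotients by a maximal torus $T$ and a Borel
subgroup $B$. In \cite{BJ12} there are five factors. Treating them involves
a comparison of fundamental groups by \'etale homotopy theory, Deligne's
degeneration criterion, the cycle map and the Chow ring of $G/B$, a
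Leray--Hirsch theorem for hypercoverings, and a study of $\bG_m$-torsors.

None of this is needed. For connected $G$ we leave $\pi$ in one piece. The
torsor becomes trivial when pulled back along itself, and this identifies the
$E_2$-term of its Leray spectral sequence with $H^*(Y,\cL) \otimes H^*(G)$.
The second factor is weakly pure, and strongly pure for split $G$, by the
Bruhat decomposition. One induction then shows that purity can only fail for
the first time in the same degree on $X$ and on $Y$. The complete proof is in
Section~1.

The ingredients are classical. The form of the spectral sequence goes back to
Leray and Borel \cite{Bo53}, and Behrend uses it in $l$-adic cohomology
\cite{Be93}; we prove the version we need. The induction is a comparison
argument modulo a class, in the manner of Serre \cite{Se53}. Its special case
$G=\bG_m$ occurs in \cite{BP10, BJ12}, and our passage to disconnected groups
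is the trace argument of \cite{BJ12}. The simplification lies in running the
induction for $G$ itself.

\medskip

Sections 2 and 3 prove the three other results stated in the introduction of
\cite{BJ12}. They are not used in Section~1. The first concerns GIT quotients.

\begin{theorem} (See Theorem~\ref{thm:main2}.)
Let a connected reductive group $G$ act on a smooth variety $X$ with an ample
$G$-linearized line bundle. Suppose that $X^{\sst}=X^{\st}$, and that this set
is the open stratum of an equivariantly perfect stratification. Then weak
purity with respect to $\bQ_l$ passes from $X$ to $X/\!/G$, and so does strong
purity when $G$ is split.
\end{theorem}

Here the degree-by-degree form of Theorem~\ref{thm:intro} replaces the appeal
in \cite{BJ12} to Deligne's description of $H^*(BG)$. The other two results
concern quivers.

\begin{theorem} (See Theorem~\ref{thm:main3}.)
For any quiver $Q$, dimension vector $\bfd$ and character $\Theta$, the
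Harder--Narasimhan stratification of the representation space is
equivariantly perfect.
\end{theorem}

\begin{corollary} (See Corollary~\ref{cor:quiver}.)
If moreover semi-stability and stability coincide, then the moduli space
$M^{\Theta-\st}(Q,\bfd)$ is strongly pure and has no odd cohomology. Its number
of points over $\bF_{q^n}$ is an integer polynomial in $q^n$.
\end{corollary}

For perfection we do not claim a new method. As in \cite{Kir84, BJ12}, we use
the Euler class criterion of Atiyah and Bott \cite{AB83}. We shorten the proof
of their lemma by using only a central $\bG_m$, with no reduction to a maximal
torus; this point of view appears, for $\bG_m$-gerbes, in \cite{He10}. The
strata were described by Reineke, who also obtained results on the
cohomology and point counts of quiver moduli by Hall algebra methods
\cite{Re03, Re06}. For related results over the complex numbers, see
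\cite{HW11, FR18}.

\section{\bf Purity and torsors}

\subsection{Sheaves and local systems}

Schemes are separated and of finite type over $\bF_q$, and $l$ is a prime not
dividing $q$. Algebraic groups are smooth and linear. Of a {\it split} group we
only require that it contain a maximal torus which is split over $\bF_q$.

A {\it sheaf} is a constructible $\bQ_l$-sheaf. An equivariant local system
enters only through its underlying sheaf. We write $H^i(X,\cL)$ for the
finite-dimensional space $H^i(\bar X,\bar{\cL})$ with its action of $F$, and
$H^i(X)$ when $\cL=\bQ_l$.

We use the basic theorems of \'etale cohomology \cite{De77, Mi80}: the Leray
spectral sequence, smooth base change, excision, Poincar\'e duality and the
K\"unneth formula. The last is needed in the following form
(\cite[Th.~finitude, 1.9]{De77}, \cite[4.2.7]{BBD82}). If
$p : Z \times S \to S$ is the projection and $\cF$ is a sheaf on $S$, then
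\begin{equation}\label{eqn:kunneth}
R^tp_*\,p^*\cF \simeq H^t(Z) \otimes \cF .
\end{equation}
Here the Galois module $H^t(Z)$ is viewed as a sheaf on $\Spec \bF_q$ and
pulled back to $S$.

\subsection{The spectral sequence of a torsor}

Let $\pi : X \to Y$ be a $G$-torsor. Then $\pi$ is smooth and surjective, it
is trivial \'etale locally on $Y$, and the action $a$ and the projection $p$
form a cartesian square
\begin{equation}\label{eqn:square}
\begin{CD}
G \times X @>{a}>> X \\
@V{p}VV @VV{\pi}V \\
X @>{\pi}>> Y.
\end{CD}
\end{equation}

\begin{lemma}\label{lem:leray}
If $G$ is connected and $\cL$ is a sheaf on $Y$, then the Leray spectral
sequence of $\pi$ has the form
\begin{equation}\label{eqn:leray}
E_2^{s,t} = H^s(Y,\cL) \otimes H^t(G) \Longrightarrow H^{s+t}(X,\pi^*\cL),
\end{equation}
and $F$ acts on $E_2^{s,t}$ as $F \otimes F$.
\end{lemma}

\begin{proof}
For every sheaf $\cF$ on $Y$, the adjunction map $\cF \to \pi_*\pi^*\cF$ is an
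isomorphism. Indeed, this can be checked \'etale locally on $Y$, where it is
the case $t=0$ of \eqref{eqn:kunneth}, because $H^0(G)=\bQ_l$.

Smooth base change in \eqref{eqn:square}, the equality $\pi a = \pi p$, and
\eqref{eqn:kunneth} give
$$
\pi^* R^t\pi_*(\pi^*\cL) \simeq R^tp_*(a^*\pi^*\cL)
= R^tp_*(p^*\pi^*\cL) \simeq \pi^*\big(H^t(G) \otimes \cL\big).
$$
Applying $\pi_*$, we get $R^t\pi_*(\pi^*\cL) \simeq H^t(G) \otimes \cL$. This
isomorphism is defined over $\bF_q$, so the induced map on cohomology commutes
with $F$.
\end{proof}

\subsection{Transfer of weak and strong purity}

We recall the definitions from \cite{BJ12}.

\begin{definition}
Let $V$ be a finite-dimensional $\bQ_l$-vector space with an endomorphism $F$.
It is {\it weakly pure} if all eigenvalues of $F$ in $\bar{\bQ}_l$ have the form
$\zeta q^j$, with $\zeta$ a root of unity and $j \in \bZ_{\ge 0}$. It is
{\it strongly pure} if one can always take $\zeta=1$.

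A scheme $X$ is {\it weakly (strongly) pure with respect to a class} $\cC$ of
sheaves if $H^*(X,\cL)$ is so for all $\cL \in \cC$.
\end{definition}

Each of the two properties of $V$ is preserved by subquotients, extensions and
tensor products, as one sees by putting $F$ in triangular form. In \cite{BJ12}
the classes consist of equivariant local systems and satisfy further
conditions, for instance on weights. We impose no such conditions, so the
following statement contains Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main1}
Let $\pi : X \to Y$ be a torsor under an algebraic group $G$, and let $\cC_X$
and $\cC_Y$ be any classes of sheaves on $X$ and $Y$.

\medskip

{\rm (i)} If $\cC_X \supseteq \pi^*(\cC_Y)$ and $X$ is weakly pure with respect
to $\cC_X$, then $Y$ is weakly pure with respect to $\cC_Y$.

\medskip

{\rm (ii)} If $G$ is connected, $\cC_X = \pi^*(\cC_Y)$ and $Y$ is weakly pure
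with respect to $\cC_Y$, then $X$ is weakly pure with respect to $\cC_X$.

\medskip

For split $G$, both assertions also hold for strong purity.
\end{theorem}

We first consider the fiber.

\begin{lemma}\label{lem:group}
If $G$ is connected, then $H^*(G)$ is weakly pure. If $G$ is also split, then
$H^*(G)$ is strongly pure.
\end{lemma}

\begin{proof}
The group $G$ splits over some $\bF_{q^m}$, and $\alpha^m=q^{mj}$ implies
$\alpha=\zeta q^j$. So it is enough to treat split $G$. The unipotent radical
$R_u(G)$ is defined over $\bF_q$ and is geometrically an affine space. Hence
\eqref{eqn:leray} gives $H^*(G) \simeq H^*(G/R_u(G))$, and we may assume that
$G$ is split reductive.

The Bruhat decomposition \cite[\S\S 14, 21]{Bo91} now stratifies $G$ by
finitely many double cosets, each isomorphic over $\bF_q$ to some
$\bA^b \times \bG_m^r$. The eigenvalues of $F$ on $H^*_c$ of such a stratum have
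the form $q^j$ with $0 \le j \le b+r \le \dim G$. By excision, the eigenvalues
on $H^*_c(G)$ have the form $q^j$ with $0 \le j \le \dim G$. By Poincar\'e
duality, those on $H^*(G)$ are the numbers $q^{\dim G-j}$.
\end{proof}

\begin{proposition}\label{prop:degree}
Let $\pi : X \to Y$ be a torsor under a connected group $G$, let $\cL$ be a
sheaf on $Y$, and let $n$ be an integer. The following are equivalent:

\medskip

{\rm (a)} $H^s(Y,\cL)$ is weakly pure for all $s \le n$;

{\rm (b)} $H^s(X,\pi^*\cL)$ is weakly pure for all $s \le n$.

\medskip

For split $G$, the same holds for strong purity.
\end{proposition}

\begin{proof}
Write ``pure'' for the notion under consideration. We use induction on $n$,
there being nothing to prove for $n<0$. By the induction hypothesis, either of
(a) and (b) implies that $H^s(Y,\cL)$ and $H^s(X,\pi^*\cL)$ are pure for $s<n$.
By Lemma~\ref{lem:group}, the terms $E_2^{s,t}$ of \eqref{eqn:leray} with $s<n$
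are then pure. Hence so are their subquotients $E_r^{s,t}$, for
$2 \le r \le \infty$. Consider the edge map
$$
\pi^* : H^n(Y,\cL) = E_2^{n,0} \longrightarrow H^n(X,\pi^*\cL).
$$
Its kernel is an iterated extension of the images of the differentials
$E_r^{n-r,r-1} \to E_r^{n,0}$, for $2 \le r \le n$. Its cokernel is an iterated
extension of the $E_\infty^{s,n-s}$, for $0 \le s<n$. So the kernel and the
cokernel are pure, and the source is pure if and only if the target is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
For connected $G$, apply Proposition~\ref{prop:degree} to each $\cL \in \cC_Y$.

It remains to prove (i) for arbitrary $G$, with neutral component $G^o$. Let
$\psi : Z \to Y$ be the $G/G^o$-torsor induced by $\pi$. By descent it is a
finite \'etale cover, and $X \to Z$ is a $G^o$-torsor. Let $\cL \in \cC_Y$. By
the connected case, $H^*(Z,\psi^*\cL) = H^*(Y,\psi_*\psi^*\cL)$ is weakly
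(strongly) pure. This space has $H^*(Y,\cL)$ as a direct summand, since
adjunction followed by trace, $\cL \to \psi_*\psi^*\cL \to \cL$, is
multiplication by $\deg\psi$.
\end{proof}

\section{\bf Application to GIT quotients}

We write $H^*_G(X)$ for equivariant cohomology with coefficients in $\bQ_l$.
Let $X$ be a smooth $G$-variety with a partition into smooth, locally closed,
$G$-stable subvarieties $S_0,\ldots,S_m$ such that each
$U_k = S_0 \cup \cdots \cup S_k$ is open. If $S_k$ has codimension $c_k$, there
is a Gysin sequence
\begin{equation}\label{eqn:gysin}
\cdots \to H_G^{i-2c_k}(S_k)(-c_k) \to H^i_G(U_k) \to H^i_G(U_{k-1}) \to \cdots
\end{equation}
The stratification is {\it equivariantly perfect} if the first of these two
maps is always injective, or equivalently if the second is always surjective.

\begin{theorem}\label{thm:main2}
Let $G$ be connected reductive, and let $X$ be a smooth $G$-variety with an
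ample $G$-linearized line bundle. Suppose that $X^{\sst}=X^{\st}$ is the open
stratum of an equivariantly perfect stratification. If $H^*(X)$ is weakly pure,
then so is $H^*(X/\!/G)$. For split $G$, the same holds for strong purity.
\end{theorem}

\begin{proof}
Fix $n$. Choose an invariant open subset $E$ of a $G$-module such that
$E \to E/G$ is a torsor and the complement of $E$ has large codimension
\cite{EG98}. Because of the ample line bundle, the torsor
$X \times E \to (X \times E)/G$ exists in schemes
\cite[Proposition 7.1]{MFK94}. For $i \le n$ we have
$$
H^i(X \times E) = H^i(X), \qquad H^i\big((X \times E)/G\big) = H^i_G(X).
$$
So $H^n_G(X)$ is weakly (strongly) pure by Proposition~\ref{prop:degree}. By
perfection, $H^n_G(X^{\st})$ is a quotient of it.

We conclude with the standard isomorphism
$H^n(X^{\st}/G) \simeq H^n_G(X^{\st})$. It follows from proper base change: the
map $[X^{\st}/G] \to X^{\st}/G$ from the quotient stack is proper, and its
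geometric fibers are, up to nilpotents, classifying stacks of finite group
schemes, which are $\bQ_l$-acyclic. (Compare the proof of
\cite[Proposition 7.3.2]{Su12}.)
\end{proof}

\section{\bf Application to quiver moduli}

Let $Q$ be a finite quiver with vertex set $I$; oriented cycles are allowed.
Fix an $I$-graded $\bF_q$-vector space $V$ of dimension vector $\bfd \ne 0$, and
put
$$
X = R(Q,\bfd) = \bigoplus_{\alpha : i \to j} \Hom(V_i,V_j), \qquad
G = \prod_{i \in I} \GL(V_i), \qquad PG = G/\bG_m .
$$
Points and representations are taken over $\bar{\bF}_q$. Fix a linear form
$\Theta : \bZ^I \to \bZ$, which we evaluate on dimension vectors. The
{\it slope} of a non-zero representation $M$ is $\mu(M)=\Theta(M)/\dim M$. One
calls $M$ {\it semi-stable (stable)} if $\mu(M') \le \mu(M)$ (respectively
$\mu(M') < \mu(M)$) for all subrepresentations $0 \ne M' \subsetneq M$. By
\cite{Kin94}, these conditions define the open sets $X^{\sst}$ and $X^{\st}$ of
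GIT, and $X^{\st} \to M^{\Theta-\st}(Q,\bfd)$ is a $PG$-torsor.

Every $M$ has a unique {\it Harder--Narasimhan filtration}
$0=M^0 \subset \cdots \subset M^n=M$, whose factors are semi-stable of slopes
$\mu_1 > \cdots > \mu_n$ \cite{Re03}. The sequence
$\beta=(\bfd^1,\ldots,\bfd^n)$ of dimension vectors of the factors is the
{\it type} of $M$. The stratum $S_\beta \subset X$ consists of the points of
type $\beta$. We consider only the finitely many types that occur.

Given $\beta$, choose a decomposition $V=V^1 \oplus \cdots \oplus V^n$ with
$V^a$ of dimension vector $\bfd^a$. Let $\lambda(t) \in G$ act on $V^a$ by
$t^{-a}$. Let $L$ be the centralizer of $\lambda$, and let $P$ be the stabilizer
of the flag $(V^1 \oplus \cdots \oplus V^a)_a$. Decompose
$$
X = X_- \oplus X_0 \oplus X_+
$$
according to the sign of the $\lambda$-weight. Then $X_0 \oplus X_+$ consists
of the representations that preserve the flag, and $X_0=\prod_a R(Q,\bfd^a)$.
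Let $Z = \prod_a R(Q,\bfd^a)^{\sst}$, an open subset of $X_0$.

The next statement is Reineke's \cite[Propositions 3.4 and 3.7]{Re03}. We
include a proof that covers oriented cycles and positive characteristic.

\begin{proposition}\label{prop:strata}
The types can be totally ordered so that each
$U_\beta=\bigcup_{\gamma \le \beta} S_\gamma$ is open. Moreover, the action
induces an isomorphism $G \times_P (Z \times X_+) \simeq S_\beta$. In
particular, $S_\beta$ is smooth.
\end{proposition}

\begin{proof}
Let $M$ have type $\gamma$, with Harder--Narasimhan filtration $(M^a)$ and
slopes $\mu_a$. Let $h_\gamma$ be the concave piecewise linear function whose
graph has vertices $(\dim M^a,\Theta(M^a))$. For a subrepresentation $M'$, put
$x_a=\dim\big((M' \cap M^a)/(M' \cap M^{a-1})\big)$. Then
$$
0 \le x_a \le \dim (M^a/M^{a-1}), \qquad \dim M'=\sum_a x_a, \qquad
\Theta(M') \le \sum_a \mu_a x_a .
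$$
Since the $\mu_a$ decrease strictly, the point $(\dim M',\Theta(M'))$ lies on or
below the graph of $h_\gamma$, and it is the $a$-th vertex only if $M'=M^a$.

Consider the proper map $f_\beta : G \times_P (X_0 \oplus X_+) \to X$. Its fiber
over $M$ parametrizes the filtrations of $M$ by subrepresentations whose factors
have the dimension vectors $\beta$. If this fiber is non-empty, the preceding
paragraph gives $h_\beta \le h_\gamma$. If equality holds, it also shows that
$\beta=\gamma$ and that $(M^a)$ is the only point of the fiber.

Order the types by the value of $\int h_\beta$, breaking ties arbitrarily. Then
$\bigcup_{\gamma>\beta} S_\gamma = \bigcup_{\gamma>\beta} \Ima f_\gamma$ is
closed, so $U_\beta$ is open. Over $U_\beta$, the map $f_\beta$ restricts to a
proper injective map $G \times_P (Z \times X_+) \to U_\beta$ with image
$S_\beta$. The tangent space to its fiber over $M \in S_\beta$ embeds in
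$\bigoplus_a \Hom_Q(M^a,M/M^a)$. This space is zero, because the semi-stable
factors of $M^a$ have larger slopes than those of $M/M^a$. So the map is also
unramified, and hence is a closed immersion.
\end{proof}

Next comes the lemma of Atiyah and Bott \cite[13.4]{AB83}, in the form we need.
Frobenius plays no role in it, so we omit Tate twists.

\begin{lemma}\label{lem:euler}
Let $N$ be an equivariant vector bundle of rank $r$ on an $L$-scheme $Z$.
Suppose that a central one-parameter subgroup $\lambda$ of $L$ acts trivially
on $Z$, and with non-zero weights on all fibers of $N$. Then the Euler class $e$
of $N$ is not a zero divisor in $A=H^*_L(Z)$.
\end{lemma}

\begin{proof}
The homomorphism $m : \bG_m \times L \to L$, $(t,g) \mapsto \lambda(t)g$,
induces a ring homomorphism
$$
m^* : A \longrightarrow H^*_{\bG_m \times L}(Z) = A[u], \qquad \deg u=2.
$$
It is injective, since setting $u=0$ gives a left inverse. As $m^*e$ has degree
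$2r$, it equals $cu^r$ plus lower powers of $u$, with $c \in A^0$. Restricting
to the action of $\bG_m$ on a fiber $N_z$ shows that $c(z)$ is the product of
the weights. So $c$ is invertible, and $m^*e$ is not a zero divisor in $A[u]$.
Thus $ex=0$ implies $m^*x=0$, and hence $x=0$.
\end{proof}

\begin{theorem}\label{thm:main3}
The stratification $(S_\beta)$ of $X$ is equivariantly perfect, both for $G$ and
for $PG$.
\end{theorem}

\begin{proof}
Let $N$ be the normal bundle of $S_\beta$. The Gysin map in \eqref{eqn:gysin},
followed by restriction to $S_\beta$, is multiplication by the Euler class of
$N$. So it suffices to show that this class is not a zero divisor. Since $P/L$
and $X_+$ are affine spaces, Proposition~\ref{prop:strata} shows that
restriction gives ring isomorphisms
$$
H^*_G(S_\beta) \simeq H^*_P(Z \times X_+) \simeq H^*_L(Z).
$$
For $z \in Z$, the tangent space $T_zS_\beta$ contains
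$T_z(Z \times X_+)=X_0 \oplus X_+$. Hence $N_z$ is a quotient of $X_-$, and all
its $\lambda$-weights are negative. Now apply Lemma~\ref{lem:euler}. For $PG$,
replace $P$, $L$ and $\lambda$ by their images.
\end{proof}

\begin{corollary}\label{cor:quiver}
Suppose that $X^{\sst}=X^{\st}$, and put $\cM=M^{\Theta-\st}(Q,\bfd)$. Then
$H^i(\cM)=0$ for odd $i$, and $F$ acts on $H^{2j}(\cM)$ as the scalar $q^j$. In
particular, $H^*(\cM)$ is strongly pure, and
$$
|\cM(\bF_{q^n})| = \sum_{j=0}^{\dim \cM} \dim H^{2j}(\cM)\; q^{n(\dim \cM-j)} .
$$
\end{corollary}

\begin{proof}
The ring $H^*_G(X)=H^*(BG)$ is a polynomial ring in the Chern classes of the
$V_i$. So it vanishes in odd degrees, and $F$ acts as $q^j$ in degree $2j$. By
Theorem~\ref{thm:main3}, $H^*_G(X^{\st})$ is a quotient of this ring and has the
same properties. We claim that $H^*(\cM) \to H^*_G(X^{\st})$ is injective.

Choose $i$ with $\dim V_i=r+1>0$, and consider the \'etale locally trivial
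$\bP^r$-bundle
$$
\rho : \big(X^{\st} \times (V_i \setminus \{0\})\big)/G
= \big(X^{\st} \times \bP(V_i)\big)/PG \longrightarrow \cM .
$$
If $\eta$ is the first Chern class of its relative tangent bundle, the
projection formula gives $\rho_*(\eta^r\rho^*x)=(r+1)^r x$. So $\rho^*$ is
injective. Since $\rho^*$ factors through $H^*_G(X^{\st})$, the claim follows.

Finally, $\cM$ is smooth, so Poincar\'e duality and \eqref{eqn:trace} give the
point count.
\end{proof}

\end{document}
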